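\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\bigskip}

\newcommand{\dR}{{\mathbb R}}
\newcommand{\dZ}{{\mathbb Z}}
\newcommand{\calT}{{\cal T}}
\newcommand{\calL}{{\cal L}}
\newcommand{\calP}{{\cal P}}
\newcommand{\calW}{{\cal W}}
\newcommand{\calN}{{\cal N}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}

\begin{document}

\title{Closed Monovex Sets Are Lipschitz Retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

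\begin{abstract}
A subset of $\dR^n$ is called \emph{monovex} when any two of its points can be joined, inside the set, by a path along which each coordinate is monotone.
Buhovsky, Solan, and Solan showed that closed monovex sets are contractible, and asked whether the contraction can be made Lipschitz.
We prove that every nonempty closed monovex set is the image of a retraction of $\dR^n$ whose Lipschitz constant depends only on $n$.
Consequently, every compact monovex set has a Lipschitz contraction, and every closed one has a contraction that is Lipschitz on bounded sets.
\end{abstract}

\section{Introduction}

A subset of $\dR^n$ is called \emph{monovex} when any two of its points can be joined, inside the set, by a path along which each coordinate is monotone.
The term is due to Buhovsky, Solan, and Solan (2018), who met these sets in a fixed-point problem coming from stochastic games.
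Their main theorem says that a closed monovex set is contractible, and their second proof shows that it is a retract of $\dR^n$.
They left open whether a Lipschitz contraction exists.

Closed monovex sets also appear under other names.
They are the suns of $\ell_\infty^n$ (Berens and Hetzelt, 1984), and their topological properties were studied in approximation theory by Brown (1988), Alimov (2014), and Tsar'kov (2017).
They include the cube complexes of ample, or lopsided, set systems (Bandelt, Chepoi, Dress, and Koolen, 2026).
The retractions and selections provided by this literature are continuous.
Lipschitz retractions are available for convex sets, and for sets closed under the coordinatewise median they follow from the injective metrics of Miesch (2014) and Bowditch (2020).
We know of no earlier Lipschitz result for general closed monovex sets.

Here we prove that every closed monovex subset of $\dR^n$ is a Lipschitz retract of $\dR^n$, with a constant that does not depend on the set.
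This answers the question of Buhovsky, Solan, and Solan in the affirmative.

\section{Definition and Main Results}

We equip $\dR^n$ with the maximum metric $d_\infty$.

\begin{definition}
A path $[0,1]\to\dR^n$ is \emph{monotone} if it is continuous and each of its $n$ coordinates is either nondecreasing or nonincreasing.
A set $A\subseteq\dR^n$ is \emph{monovex} if any two points of $A$ are the endpoints of a monotone path contained in $A$.
\end{definition}

Monovexity is preserved by homotheties, by coordinate projections, and by intersection with a product of intervals.
It implies no smoothness.

\begin{example}
\label{example:reparam}
Let $B\subseteq\dR^n$ be closed and convex, and let $h_1,\ldots,h_n$ be arbitrary homeomorphisms of $\dR$.
Then $\{(h_1(x_1),\ldots,h_n(x_n))\colon x\in B\}$ is closed and monovex.
Conjugating the nearest point projection onto $B$ gives a continuous retraction onto this set, but no bound on its modulus of continuity.
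\end{example}

Our main result applies to all such sets with one constant.

\begin{theorem}
\label{theorem:main}
For every $n$ there is $L_n<\infty$ with the following property.
For every nonempty closed monovex set $A\subseteq\dR^n$ there is an $L_n$-Lipschitz map $r:\dR^n\to A$ that is the identity on $A$.
\end{theorem}

\begin{corollary}
\label{corollary:main}
Let $A\subseteq\dR^n$ be nonempty, closed, and monovex.
\begin{enumerate}
\item[(a)] Every $L$-Lipschitz map from a subset of a metric space to $A$ extends to an $L_nL$-Lipschitz map from the whole space to $A$.
\item[(b)] For every $x_0\in A$ there is $H:A\times[0,1]\to A$ with $H(x,0)=x$, $H(x,1)=x_0$, and
\[ d_\infty(H(x,t),H(y,s))\le L_n\bigl((1-t)\,d_\infty(x,y)+|t-s|\,d_\infty(y,x_0)\bigr). \]
In particular, if $A$ is compact then $H$ is a Lipschitz contraction.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), extend each coordinate by McShane's theorem and compose with $r$.
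For (b), take $H(x,t):=r((1-t)x+tx_0)$.
\end{proof}

An unbounded set has no contraction that is Lipschitz on all of $A\times[0,1]$, since $d_\infty(x,x_0)$ would be bounded by the Lipschitz constant.
The dependence on $n$ cannot be removed either.

\begin{example}
Linear subspaces are monovex.
A Lipschitz retraction of $\dR^n$ onto a subspace can be replaced by a linear projection of no larger norm (Lindenstrauss, 1964), and $\ell_\infty^n$ has subspaces onto which every projection has norm at least a constant times $\sqrt n$ (Sobczyk, 1941).
Hence $L_n$ grows at least like $\sqrt n$.
\end{example}

To prove Theorem~\ref{theorem:main} we fill Lipschitz spheres in $A$ by Lipschitz balls, and at first we allow the balls to have holes.
The proof has two parts.
In Sections~\ref{section:grids} and~\ref{section:cheap} we use monovexity to make the total size of the holes as small as we like, at the price of a large Lipschitz constant.
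In Section~\ref{section:enlarge} we use optimal transport to give the holes more room in the domain.
After that the construction can be repeated inside the holes with no further loss.

Several ingredients are borrowed.
The passage from spheres to retractions goes back to Almgren (1962); see also Lang and Schlichenmaier (2005).
Repeated filling of holes was used for H\"older extensions by Lytchak, Wenger, and Young (2020).
Lemma~\ref{lemma:graph} adapts the classical Lipschitz approximation of functions of bounded variation, with a stopping time in the style of David and Semmes (1993).
Section~\ref{section:enlarge} rests on the theorem of Brenier (1991) and on the resolvent of Minty (1962).
A related problem, the stretching of small planar sets by bi-Lipschitz maps, was solved by Fischer and Kneuss (2014) by other means.
For recent work on filling Lipschitz spheres in general metric spaces, which we do not use, see Vikman and Wenger (2026).

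Two questions remain.
Our proof gives no useful upper bound on $L_n$, and we do not know whether $L_n$ can be taken polynomial in $n$.
We also do not address the other question of Buhovsky, Solan, and Solan, which concerns infinite dimensional spaces.

\section{Proof of Theorem \ref{theorem:main}}

From now on $A$ is a nonempty closed monovex subset of $\dR^n$.
The letter $C$ denotes positive constants that depend only on $n$ and may change from line to line.
The letters $K$ and $K'$ denote constants that may also depend on the parameters named.
No constant depends on $A$.

A \emph{box} is a product of $n$ compact intervals, some of which may be points.
It is \emph{solid} if it has nonempty interior.
For $J\subseteq\{1,\ldots,n\}$ we write $\pi_J$ for the projection onto the coordinates in $J$.
Lebesgue measure is denoted by $|\cdot|$.
We use three standard facts.

\begin{enumerate}
\item[(F1)] A Lipschitz map from a subset of a metric space to $\dR^n$ extends to the whole space with the same constant (McShane).
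\item[(F2)] Let $u$ be $L$-Lipschitz on a convex set and let $U_k$ be disjoint open subsets.
A map that equals $u$ outside $\bigcup_kU_k$ and is $L$-Lipschitz on the closure of each $U_k$ is $L$-Lipschitz.
\item[(F3)] Let $d\ge0$ be $1$-Lipschitz for the maximum metric.
Suppose that $d$ is defined on a unit cube and $d\le1$, or that it is defined on $\dR^n$ and vanishes somewhere.
Its \emph{Whitney cubes} are the maximal dyadic cubes $q$ whose side $\ell(q)$ satisfies $4\ell(q)\le\min_qd$.
They tile $\{d>0\}$ in a locally finite way, and $4\ell(q)\le d\le10\ell(q)$ on $q$.
Hence touching cubes have comparable sides.
The faces of Whitney cubes whose relative interiors meet no smaller Whitney cube form a cell decomposition of $\{d>0\}$, the \emph{Whitney complex}.
\end{enumerate}

\subsection{Reduction to Filling Spheres}

Let $D$ and $S$ be the closed unit ball and the unit sphere of the Euclidean space $\dR^j$.

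\begin{proposition}
\label{prop:spheres}
Let $1\le j\le n$. Every $L$-Lipschitz map $S\to A$ extends to a $CL$-Lipschitz map $D\to A$.
\end{proposition}

Let us check that Proposition~\ref{prop:spheres} implies Theorem~\ref{theorem:main} in the same dimension.
Take the Whitney complex of $d:=d_\infty(\cdot,A)$.
Send each vertex to a nearest point of $A$, extend over the cells by induction on their dimension, and use the identity on $A$.
The resulting map $r$ is $C$-Lipschitz on each Whitney cube and satisfies $d_\infty(r(x),x)\le Cd(x)$.
The first property bounds $d_\infty(r(x),r(y))$ by $Cd_\infty(x,y)$ when the segment $[x,y]$ misses $A$, and the second does so when it meets $A$.

We prove Proposition~\ref{prop:spheres} by induction on $n$ and, for fixed $n$, on $j$.
The case $j=1$ holds because a monotone path from $x$ to $y$ has length at most $n\,d_\infty(x,y)$.
\emph{For the rest of the paper we fix $2\le j\le n$}.
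The induction hypothesis gives two extension rules, each of which multiplies Lipschitz constants by at most $C$.

\begin{enumerate}
\item[(E1)] A Lipschitz map from the boundary of a unit cube, simplex, or prism of dimension less than $j$ into a closed monovex set extends over the interior.
\item[(E2)] A Lipschitz map from a subset of any metric space into a closed monovex set \emph{that lies in a hyperplane $\{x_a=t\}$} extends to the whole space.
\end{enumerate}

In both rules the extension takes values in the same monovex set.
Rule (E2) is Corollary~\ref{corollary:main}(a) in dimension $n-1$.

\subsection{Fillings with Holes}

A \emph{sphere} is a Lipschitz map $f:S\to A$, and its \emph{size} is its Lipschitz constant.
We do not distinguish spheres that differ by an orthogonal transformation of $S$.
Open Euclidean balls in $\dR^j$ are written $B(x,r)$.

\begin{definition}
Let $\Omega\subset\dR^j$ be a convex body and let $g:\partial\Omega\to A$.
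An \emph{$L$-filling} of $g$ is an $L$-Lipschitz extension $u:\Omega\to\dR^n$, together with a countable family of disjoint open balls in $\Omega$, called \emph{holes}, outside of which $u$ takes values in $A$.
The sphere of a hole $B(x,r)$ is $\theta\mapsto u(x+r\theta)$.
The \emph{cost} of the filling is $\sum_ks_k^j$, where the $s_k$ are the sizes of the spheres of its holes.
For a sphere $f$, we denote by $c_L(f)\in[0,\infty]$ the infimum of the costs of its $L$-fillings.
\end{definition}

By (F1), every sphere has a \emph{trivial} filling whose only hole is the interior of $D$.
An $L$-filling of the sphere of a hole of radius $r$ can be \emph{inserted} in the hole, where it becomes $(L/r)$-Lipschitz.
A hole whose sphere has size $s$ can be \emph{shrunk} to any smaller radius $r'$ without changing its sphere: make the map radially constant on the annulus and use (F1) inside.
The new map is $(s/r')$-Lipschitz on the old hole.
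By (F2), these operations can be performed in all holes at once.

The next lemma says that parametrizations and positions of holes affect only the Lipschitz constant.

\begin{lemma}
\label{lemma:soft}
Let $\Omega$ be a convex body with $B(x,r)\subseteq\Omega\subseteq B(x,Kr)$, and let $g:\partial\Omega\to A$.
There is $K'$, depending only on $n$ and $K$, for which the following hold.
\begin{enumerate}
\item[(a)] Let $f$ be a sphere of size at most $L$, and let $h:\partial\Omega\to S$ be $(K/r)$-Lipschitz of degree $\pm1$.
Suppose that $g$ is joined to $f\circ h$ by a $(KL/r)$-Lipschitz homotopy $\partial\Omega\times[0,r]\to A$.
Then $g$ has a $(K'L/r)$-filling with the single hole $B(x,r/2)$, whose sphere is $f$.
\item[(b)] Suppose that $g$ has an $L$-filling with $m\le K$ holes, all of radius at least $r/K$.
Let $B_1,\ldots,B_m$ be balls of radius at least $r/K$ whose doubles are disjoint and lie in $\Omega$.
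Then $g$ has a $K'L$-filling with holes $B_1,\ldots,B_m$ and the same spheres.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $x=0$ and $r=1$.

(a) By Hopf's theorem, a Lipschitz self-map of $S$ of degree $\pm1$ is Lipschitz homotopic to an orthogonal map.
The constant of the homotopy can be bounded in terms of that of the map.
Indeed, by the Arzel\`a--Ascoli theorem the maps with a given Lipschitz bound have a finite $1$-net, and two maps at distance at most $1$ are joined along shortest arcs.
Identify $\partial\Omega$ with $S$ radially.
On $\Omega\setminus B(0,1/2)$ run first the given homotopy, and then the composition of $f$ with a homotopy from $h$ to an orthogonal map.

(b) Since $j\ge2$, the new centers can be carried to the old ones by a diffeomorphism that is compactly supported in the interior of $\Omega$ and is a translation near each center.
The admissible triples ($\Omega$, old centers, new centers) form a compact set, and a diffeomorphism for one triple serves, after a small correction, for all nearby triples.
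So we may take it $K'$-bi-Lipschitz, and a translation on the ball of radius $1/K'$ about each new center.
Shrink the old holes to radius $1/K'$ and precompose with the diffeomorphism.
Then precompose with a radial bi-Lipschitz homeomorphism of the double of each $B_i$ that maps $B_i$ homothetically onto the small hole.
\end{proof}

In a simplicial complex we regard every simplex as regular with unit edges, and we call a map \emph{$L$-Lipschitz} if it is so on each simplex.
A map to $A$ from the boundary of a $j$-dimensional unit simplex, cube, or prism is regarded as a sphere by radial projection from the barycenter.
A filling on the polytope gives a filling of this sphere by scaling and radial extension.
In the other direction, Lemma~\ref{lemma:soft}(a) and insertion give a gluing rule.

\begin{enumerate}
\item[(G)] Let a convex body be divided into finitely many convex polytopes, each parametrized by a unit simplex or prism, and let a Lipschitz map to $A$ be given on their boundaries.
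Then $L$-fillings of the resulting spheres combine into a $KL$-filling on the body.
The spheres of the holes are unchanged, and their radii decrease by a factor of at most $K$.
Here $K$ depends only on the parametrized division.
The same holds if we are given $L$-fillings of spheres that are joined to these spheres by $L$-Lipschitz homotopies in $A$.
\end{enumerate}

\subsection{Subdividing a Box}
\label{section:grids}

A \emph{grid} in a solid box $R$ is a finite set of hyperplanes $\{x_a=t\}$ that meet $R$, called \emph{walls}.
It must include the $2n$ \emph{outer} walls, which contain the facets of $R$.
The walls cut $R$ into closed solid boxes, the \emph{cells}.
The \emph{faces} of the grid are the faces of its cells, including the cells themselves, and a face is \emph{proper} if it lies in a wall.
A \emph{grid box} is a box that is a union of faces.

For a grid box $B$, let $\calP(B)$ be the simplicial complex whose vertices are the faces that lie in $B$ and meet $A$, and whose simplices are the chains of such faces.
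The \emph{carrier} of a simplex is the largest face in the chain.
The simplices with proper carriers form a subcomplex $\calW(B)$.
When the grid has only outer walls, we write $\calT(R)$ and $\calL(R)$ for $\calP(R)$ and $\calW(R)$.
If $R$ meets $A$, then $\calT(R)$ is the cone over $\calL(R)$, and only finitely many such pairs occur for given $n$.
We call $R$ \emph{essential} if it meets $A$ and $\calL(R)$ is not $(j-1)$-connected.
(The empty complex is not connected.)

A map is \emph{carried} on a subcomplex if it sends each of its simplices into the intersection of $A$ with the carrier.
Suppose that all cells have diameter at most $\delta$.
Applying (E2) to one skeleton after another, we find a carried $C\delta$-Lipschitz map on $\calW(R)$.
In the same way, if $L\ge\delta$, any two carried $L$-Lipschitz maps on a subcomplex of $\calW(R)$ are joined by a $CL$-Lipschitz homotopy in $A$.

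\begin{definition}
Let $R$ be a solid box that meets $A$, and let $\Lambda\ge1$.
A \emph{$\Lambda$-frame} of $R$ is a $\Lambda\diam(R)$-Lipschitz map from the $(j-1)$-skeleton of $\calT(R)$ to $A$ that is carried on the vertices and on the $(j-1)$-skeleton of $\calL(R)$.
The \emph{spheres} of a frame are its restrictions to the boundaries of the $j$-simplices of $\calT(R)$.
We set
\[ \gamma_\Lambda(R):=\inf_w\ \sum_{f\text{ a sphere of }w}c_{\Lambda\diam(R)}(f), \]
where $w$ ranges over the $\Lambda$-frames of $R$.
If $R$ misses $A$ we set $\gamma_\Lambda(R):=0$.
\end{definition}

The quantity $\gamma_\Lambda(R)$ is nonincreasing in $\Lambda$.
By (E1) and the trivial fillings, there is $\Lambda_0$, depending only on $n$, such that
\begin{equation}
\label{equ:trivial}
\gamma_{\Lambda_0}(R)\le C\diam(R)^j .
\end{equation}
The boundary values of a frame can be prescribed, as follows.

\begin{lemma}
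\label{lemma:adjust}
Let $w$ be a frame of $R$, and let $g$ be a carried map on the $(j-1)$-skeleton of $\calL(R)$.
Suppose that both are $L$-Lipschitz, where $L\ge\diam(R)$.
Then $w$ is joined, by a $CL$-Lipschitz homotopy in $A$ that fixes the image of the apex, to a map that extends $g$.
\end{lemma}

\begin{proof}
Let $X$ be the $(j-1)$-skeleton of $\calT(R)$, and let $X_0$ consist of the apex and the $(j-1)$-skeleton of $\calL(R)$.
The homotopy exists on $X_0$ by the remark above.
Extend it using a piecewise linear retraction of $X\times[0,1]$ onto $(X\times\{0\})\cup(X_0\times[0,1])$.
There are finitely many pairs $(X,X_0)$, so the retraction is $C$-Lipschitz.
\end{proof}

The following lemma cuts a complex along a grid so that each cell is used a bounded number of times, however fine the grid is.

\begin{lemma}
\label{lemma:cut}
Let $X$ be a finite simplicial complex of dimension at most $j$.
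Let $\kappa$ assign to each simplex a grid box that meets $A$, with $\kappa(\sigma')\subseteq\kappa(\sigma)$ whenever $\sigma'\subseteq\sigma$.
There are a subdivision $X'$ of $X$ and a simplicial map $\varphi:X'\to\calP(R)$ such that for every simplex $\sigma$ of $X$:
\begin{enumerate}
\item[(a)] $\varphi(\sigma)\subseteq\calP(\kappa(\sigma))$;
\item[(b)] for each face $F$, at most $C$ simplices of $X'$ in $\sigma$ are mapped onto simplices with carrier $F$;
\item[(c)] the subdivision of $\sigma$ belongs to a finite list that depends only on $n$ and on the number of walls that meet $\kappa(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the $a$-th axis, number the wall coordinates by consecutive even integers, and the closed intervals between consecutive walls by the odd integers in between.
Call these points and intervals \emph{elementary}.

We construct successive subdivisions $X_0=X,X_1,\ldots,X_n$, with inclusion-preserving assignments $\kappa_0=\kappa,\kappa_1,\ldots,\kappa_n$ of grid boxes that meet $A$.
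They will have three properties:
$\kappa_a(\tau)\subseteq\kappa(\sigma)$ for $\tau\subseteq\sigma$;
the first $a$ factors of $\kappa_a(\tau)$ are elementary;
and each choice of these factors occurs for at most $C$ simplices $\tau\subseteq\sigma$.

Suppose that $X_{a-1}$ and $\kappa_{a-1}$ are given.
For a simplex $\tau$ of $X_{a-1}$, let $I(\tau)$ be the set of numbers of the elementary sets that lie in the $a$-th factor of $\kappa_{a-1}(\tau)$ and contain the $a$-th coordinate of some point of $A\cap\kappa_{a-1}(\tau)$.
Since $A\cap\kappa_{a-1}(\tau)$ is connected, $I(\tau)$ is a nonempty interval of integers, and it increases with $\tau$.
Choose $h(x)\in I(x)$ for each vertex $x$, and extend $h$ affinely over the simplices.
Then $h(\tau)$ lies in the convex hull of $I(\tau)$.

Cut $X_{a-1}$ along the even level sets of $h$.
Each open piece of the relative interior of $\tau$ lies either in a level $h=2i$ or in a band $2i<h<2i+2$.
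Accordingly, $2i$ or $2i+1$ belongs to $I(\tau)$.
Assign to the piece the box $\kappa_{a-1}(\tau)$ with its $a$-th factor replaced by the elementary set with this number.
The new box meets $A$, and the assignment preserves inclusions of closed pieces.
Let $X_a$ be the barycentric subdivision of the pieces, each simplex inheriting the box of the smallest closed piece that contains it.
Each $\tau$ has at most one open piece per number, and each piece has at most $C$ faces.
So the three properties persist.

Every $\kappa_n(\tau)$ is a face of the grid.
Let $X'$ be the barycentric subdivision of $X_n$, and let $\varphi$ send the barycenter of $\tau$ to the vertex $\kappa_n(\tau)$.
This gives (a) and (b).
The subdivision of $\sigma$ is determined by the integers $h(x)$ chosen in $\sigma$, up to a common even shift in each round, and this gives (c).
\end{proof}

We now turn this combinatorial statement into a statement on fillings.
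Only essential cells produce holes.

\begin{lemma}
\label{lemma:realize}
Let $X$ and $\kappa$ be as in Lemma~\ref{lemma:cut}, and suppose that all cells have diameter at most $\delta$.
Choose a $\Lambda$-frame of each essential cell.
There is a map $w$ from the $(j-1)$-skeleton of $X$ to $A$ with the following properties, in which $K$ depends only on $n$ and on the number of walls that meet $\kappa(\sigma)$.
\begin{enumerate}
\item[(a)] If $\dim\sigma<j$, then $w$ is $K\Lambda\delta$-Lipschitz on $\sigma$.
If moreover $\sigma$ is a vertex or $\kappa(\sigma)$ lies in a wall, then $w(\sigma)\subseteq\kappa(\sigma)$.
\item[(b)] If $\dim\sigma=j$, then $w|_{\partial\sigma}$ has a $K\Lambda\delta$-filling whose holes have radius at least $1/K$.
The sphere of each hole is a sphere of the frame of an essential cell in $\kappa(\sigma)$, and each cell accounts for at most $C$ holes.
\end{enumerate}
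\end{lemma}

\begin{proof}
Fix a carried $C\delta$-Lipschitz map $w_0$ on $\calW(R)$.
We extend it into $\calT(v)$ for each cell $v$ that meets $A$.
If $v$ is not essential, then $\calL(v)$ is $(j-1)$-connected.
So the $j$-skeleton of $\calT(v)$ has a piecewise linear map to $\calL(v)$ that fixes the simplices of $\calL(v)$, and finiteness of the possibilities makes it $C$-Lipschitz.
Composing with $w_0$ extends $w_0$ over this $j$-skeleton.
If $v$ is essential, apply Lemma~\ref{lemma:adjust} to its frame to extend $w_0$ over the $(j-1)$-skeleton of $\calT(v)$.

Now take $w:=w_0\circ\varphi$, with $\varphi$ from Lemma~\ref{lemma:cut}.
Part (a) is immediate.
Let $\tau$ be a $j$-simplex of $X'$.
Either $w_0\circ\varphi$ is defined on all of $\tau$, with values in $A$, or $\varphi$ maps $\tau$ onto a $j$-simplex whose carrier is an essential cell $v$.
In the latter case the boundary map of $\tau$ is $C\Lambda\delta$-Lipschitz homotopic to a sphere of the frame of $v$, and we use the trivial filling of that sphere.
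Part (b) follows from (G) and Lemma~\ref{lemma:cut}(b),(c).
\end{proof}

\begin{lemma}
\label{lemma:subadditive}
For every $N$ there is $K$ such that, for every grid in $R$ with at most $N$ walls in each direction and every $\Lambda\ge1$,
\[ \gamma_{K\Lambda}(R)\le C\sum_{v\text{ an essential cell}}\gamma_\Lambda(v). \]
The constant $C$ does not depend on $N$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma:realize} to the $j$-skeleton of $\calT(R)$, with $\kappa$ the carrier, $\delta=\diam(R)$, and nearly optimal frames.
The map $w$ is a frame of $R$.
Insert nearly optimal fillings in the holes.
\end{proof}

Our next task is to count the essential cells.
Henceforth $J$ always denotes a set of exactly $j$ coordinates.
For a solid box $R$ put
\[ Y_J(R):=\pi_J(A\cap R)\setminus\pi_J(A\cap\partial R). \]
The fibers $A\cap\pi_J^{-1}(y)$ are connected, so the fiber over a point of $Y_J(R)$ is nonempty and lies in the interior of $R$.
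Therefore:
\begin{equation}
\label{equ:disjoint}
\text{boxes with disjoint interiors have disjoint sets }Y_J .
\end{equation}

\begin{lemma}
\label{lemma:count}
Consider a grid in $R$ with at most $N$ walls in each direction.
Call a set of $j$ walls \emph{pinned} if their intersection is $\pi_J^{-1}(y)$ for some $J$ and some $y\in Y_J(R)$.
If there are $p$ pinned sets, then there are at most $C(p+N^{j-1})$ essential cells.
In particular, there are at most $CN^j$.
\end{lemma}

\begin{proof}

\step{1} If a grid box $B$ meets $A$, then $\calP(B)$ is contractible.

If $B$ is a face, then $\calP(B)$ is a cone.
Otherwise a wall cuts $B$ into smaller grid boxes $B'$ and $B''$.
The complex $\calP(B)$ is the union of $\calP(B')$ and $\calP(B'')$, and these intersect in $\calP(B'\cap B'')$.
If both $B'$ and $B''$ meet $A$, then so does $B'\cap B''$, because $A\cap B$ is connected.
The claim follows by induction on the number of faces in $B$.

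\step{2} Additive invariants.

For a finite complex, let $\beta$ denote either the dimension of its reduced homology in a degree $i\in\{0,\ldots,j-1\}$ over a prime field, or the sum over its components of the minimal number of generators of the fundamental group.
When a wall cuts a solid grid box $B$ into $B'$ and $B''$, either one of $\calW(B')$ and $\calW(B'')$ is empty, or they intersect in the contractible complex $\calP(B'\cap B'')$.
By the Mayer--Vietoris sequence, or by the theorems of van Kampen and Grushko,
$\beta(\calW(B))=\beta(\calW(B'))+\beta(\calW(B''))$.
Hence
\[ \sum_{v\text{ a cell}}\beta(\calL(v))=\beta(\calW(R)). \]
By the Hurewicz theorem, an essential cell with $\calL(v)\ne\emptyset$ satisfies $\beta(\calL(v))\ge1$ for one of these invariants.
Since only finitely many complexes $\calL(v)$ occur, $C$ invariants suffice.
At most one essential cell has $\calL(v)=\emptyset$, since such a cell contains $A$ in its interior.

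\step{3} $\beta(\calW(R))\le p+CN^{j-1}$.

The complex $\calW(R)$ is covered by the complexes $\calP(R\cap H)$, where $H$ ranges over the walls.
By Step~1 and the nerve theorem, it is homotopy equivalent to the complex $\calN$ whose simplices are the sets of walls whose intersection meets $A\cap R$.
This complex has at most $CN^{i+1}$ simplices of dimension $i$.
That proves the claim for homology in degrees below $j-1$, and for the fundamental group when $j\ge3$.

Call a $(j-1)$-simplex of $\calN$ \emph{basic} if it is pinned or contains an outer wall.
There are at most $p+CN^{j-1}$ basic simplices.
Any other $(j-1)$-simplex spans a $j$-simplex together with some outer wall, and all the other facets of that $j$-simplex are basic.
So basic simplices generate the $(j-1)$-chains modulo boundaries, and when $j=2$ they generate the fundamental groupoid.
This proves the remaining cases.
\end{proof}

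It follows that $\gamma$ is controlled by the measures of the sets $Y_J$.

\begin{lemma}
\label{lemma:pinned}
For every $N\ge1$ there is $K$ such that every solid box $R$ satisfies
\[ \gamma_K(R)\le C\Bigl(\sum_J|Y_J(R)|+\frac{\diam(R)^j}{N}\Bigr). \]
\end{lemma}

\begin{proof}
Put $\delta:=\diam(R)/N$.
Add to the outer walls the hyperplanes $\{x_a=z_a+i\delta\}$, $i\in\dZ$, that meet $R$, where $z$ is uniformly distributed in $[0,\delta]^n$.
The expected number of pinned sets is $\delta^{-j}\sum_J|Y_J(R)|$.
Fix $z$ for which the number is at most this expectation, and combine Lemma~\ref{lemma:subadditive}, inequality~(\ref{equ:trivial}), and Lemma~\ref{lemma:count}.
\end{proof}

\subsection{Fillings of Small Cost}
\label{section:cheap}

We will eliminate the terms $|Y_J|$ one at a time.
We begin with two elementary lemmas.
For $s\in\{-1,1\}^j$ and $y\in\dR^j$, let $O_s(y)$ be the orthant $\{z\colon s_i(z_i-y_i)\ge0\text{ for all }i\}$.

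\begin{lemma}
\label{lemma:orthants}
A monovex set $Z\subseteq\dR^j$ that meets all the orthants $O_s(y)$ contains $y$.
\end{lemma}

\begin{proof}
A monotone path between points of two orthants that differ only in the sign $s_1$ passes through their intersection.
So the monovex set $Z\cap\{z_1=y_1\}$ meets all the orthants of this hyperplane at $y$.
Repeat the argument with the other coordinates.
\end{proof}

Call a function on $\dR^j$ \emph{monotone} if, for some $s$, it is nondecreasing in each of the variables $s_iy_i$.

\begin{lemma}
\label{lemma:osc}
Let $\phi:\dR^j\to\dR$ be monotone, with values in an interval of length $\Delta$.
Let $q_k$ be closed axis-parallel cubes of side $2r_k$ whose concentric triples have disjoint interiors.
Then $\sum_kr_k^{j-1}\osc_{q_k}\phi\le C\Delta$.
\end{lemma}

\begin{proof}
The function $\phi$ is nondecreasing along every line with direction $s$.
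If such a line contains a point $y\in q_k$, then the segment from $y-2r_ks$ to $y+2r_ks$ lies in the triple of $q_k$, and $\phi$ increases along it by at least $\osc_{q_k}\phi$.
These segments do not overlap.
So the oscillations over the cubes that meet one line add up to at most $\Delta$.
Integrate over all such lines.
\end{proof}

Fix $J$, and write a solid box as $R=Q\times V$, where $Q=\pi_J(R)$.
Call $R$ \emph{regular} if for every face $F$ of $V$, including $V$ itself, the set $\pi_J(A\cap(Q\times F))$ is either empty or all of $Q$.
In the latter case call $F$ \emph{full}.

Suppose that $R$ is regular and meets $A$.
The faces of $R$ that meet $A$ are then the products of a face of $Q$ with a full face of $V$.
Hence $\calL(R)$ is homeomorphic to the join of the $(j-1)$-sphere $\partial Q$ with the complex of chains of proper full faces of $V$.
If some proper face of $V$ is full, this join is $(j-1)$-connected, and $R$ is not essential.
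Otherwise we call $R$ a \emph{$J$-box}.
Thus $R$ is a $J$-box when $A\cap R$ projects onto $Q$ and misses $Q\times\partial V$.
For a $J$-box, $\calT(R)$ is the barycentric subdivision of a $j$-cube and $\calL(R)$ is its boundary.

The next lemma shows that a $J$-box can be filled over most of its base.

\begin{lemma}
\label{lemma:graph}
For every $\lambda\ge2$ there is $K$ such that every $J$-box $R$ contains a countable family of solid boxes $R_k$ with disjoint interiors for which
\[ \sum_k|\pi_J(R_k)|\le\frac C\lambda\,|\pi_J(R)|,\qquad \sum_k\diam(R_k)^j\le K\diam(R)^j, \]
and $\gamma_{K\Lambda}(R)\le\sum_k\gamma_\Lambda(R_k)$ for all $\Lambda\ge1$.
\end{lemma}

\begin{proof}

\step{1} A Whitney decomposition of the base.

Put $\Delta:=\diam(R)$, and identify $Q$ with $[0,1]^j$ by a diagonal affine map.
In this proof, distances in $Q$ refer to the maximum metric of $[0,1]^j$, and $Q(y,r)$ is the closed ball in $Q$.
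For $E\subseteq Q$ let $A(E):=A\cap(E\times V)$.
Define
\begin{align*}
t(y)&:=\sup\{r\in(0,1]\colon\diam A(Q(y,r))>\lambda r\Delta\},\\
d(y)&:=\inf_{y'\in Q}\bigl(t(y')+d_\infty(y,y')\bigr),
\end{align*}
with $\sup\emptyset:=0$.
The function $d$ is $1$-Lipschitz and $d\le t\le1$.
If $r>d(y)$, then $Q(y,r)\subseteq Q(y',2r)$ for some $y'$ with $t(y')<r$.
Hence
\begin{equation}
\label{equ:narrow}
\diam A(Q(y,r))\le2\lambda r\Delta\qquad\text{whenever }r>d(y).
\end{equation}
Let $G:=\{d=0\}$.
By (\ref{equ:narrow}), every Whitney cube $q$ of $d$ satisfies $\diam A(q)\le22\lambda\ell(q)\Delta$.
So there is a $J$-box $R_q=q\times V_q\subseteq R$ that contains $A(q)$ and has diameter at most $23\lambda\ell(q)\Delta$.

Call $q$ \emph{flat} if there are $a\notin J$ and $c\in\dR$ such that $A(q)\cap\{x_a=c\}$ projects onto $q$.
Otherwise call $q$ \emph{steep}.
If $q$ is flat, the wall $\{x_a=c\}$ cuts $R_q$ into two regular boxes, each with a proper full face.
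Neither is essential, so $\gamma_C(R_q)=0$ by Lemma~\ref{lemma:subadditive}.

The boxes $R_k$ will be the boxes $R_q$ with $q$ steep.
The bound on their diameters follows from $\sum_q\ell(q)^j\le1$.

\step{2} The steep cubes have total measure at most $C/\lambda$.

For $a\notin J$, let $m_a(y)$ and $M_a(y)$ be the minimum and the maximum of $x_a$ on $A(\{y\})$.
Let $m_a^s(y)$ and $M_a^s(y)$ be its minimum and maximum on $A(Q\cap O_s(y))$.
Applying Lemma~\ref{lemma:orthants} to the projections of the sets $A\cap R\cap\{x_a\le c\}$ and $A\cap R\cap\{x_a\ge c\}$, we get
\[ m_a=\max_sm_a^s,\qquad M_a=\min_sM_a^s . \]
The functions $m_a^s$ and $M_a^s$ are monotone, and they remain so when we extend them to $\dR^j$ through the nearest point projection onto $Q$.

Let $q$ be a steep cube with center $y$.
Since $t(y)\ge d(y)\ge4\ell(q)$, there is $r\in(\ell(q),1]$ such that the set $E:=Q(y,r)$ contains $q$ and satisfies $\diam A(E)>\lambda r\Delta$.
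The coordinates in $J$ vary by at most $2r\Delta$ on $A(E)$.
So for some $a\notin J$ we have $\sup_EM_a-\inf_Em_a>\lambda r\Delta$.
The fibers are connected and $q$ is not flat, so $\sup_qm_a>\inf_qM_a$.
Adding these two inequalities gives
\[ \lambda r\Delta<\osc_Em_a+\osc_EM_a\le\sum_s\bigl(\osc_Em_a^s+\osc_EM_a^s\bigr). \]
By Vitali's covering lemma, we can select among these cubes $E$ a subfamily with disjoint triples and radii $r_k$ such that the steep cubes have total measure at most $C\sum_kr_k^j$.
By the last display and Lemma~\ref{lemma:osc}, $\lambda\Delta\sum_kr_k^j\le C\Delta$.

\step{3} A filling of $Q$.

By (\ref{equ:narrow}), the fiber over each $y\in G$ is a single point, which we call $u(y)$.
For each vertex $y$ of the Whitney complex choose $u(y)\in A(\{y\})$.
Extend $u$ over the cells $e$ of the Whitney complex of dimension less than $j$, by induction on the dimension, so that $u(e)\subseteq A(e)$.
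Each such $A(e)$ lies in a hyperplane $\{x_a=c\}$ with $a\in J$.
So (E2) and the bound on $\diam A(q)$ allow us to make $u$ $C\lambda\Delta$-Lipschitz on every such cell.

Let $q$ be a Whitney cube.
After rescaling, $u|_{\partial q}$ is a carried $C\lambda\ell(q)\Delta$-Lipschitz map on $\calL(R_q)$.
Take a nearly optimal frame of $R_q$ and nearly optimal fillings of its spheres.
By Lemma~\ref{lemma:adjust} and (G), we obtain a $C\Lambda\lambda\Delta$-filling of $u|_{\partial q}$ on $q$.
Its cost is arbitrarily close to $0$ if $q$ is flat, and at most $\gamma_\Lambda(R_q)$ plus an arbitrarily small error if $q$ is steep.
This defines $u$ on all of $Q$.

If $y_0\in G$ and $y\in q$, then $\ell(q)\le d_\infty(y,y_0)$.
So (\ref{equ:narrow}) gives
\[ d_\infty(u(y),u(y_0))\le C\Lambda\lambda\Delta\,d_\infty(y,y_0), \]
and this bound also holds for $y\in G$.
A segment in $Q$ either meets $G$ or meets only finitely many Whitney cubes.
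Hence $u$ is $C\Lambda\lambda\Delta$-Lipschitz on $Q$.
It is a filling of $u|_{\partial Q}$, and $u|_{\partial Q}$ is carried on $\calL(R)$.

\step{4} A frame of $R$.

Let $h$ be the radial projection onto $\partial Q$ from the barycenter of one $j$-simplex $\sigma_0$ of $\calT(R)$.
The restriction of $u\circ h$ to the $(j-1)$-skeleton is a $C\Lambda\lambda$-frame of $R$.
On every $j$-simplex other than $\sigma_0$, the map $u\circ h$ is a filling without holes.
On $\partial\sigma_0$ the map $h$ has degree one, so by Lemma~\ref{lemma:soft}(a) we can insert in $\sigma_0$ the filling of Step~3.
Letting the sum of the errors tend to $0$, we obtain $\gamma_{K\Lambda}(R)\le\sum_{q\text{ steep}}\gamma_\Lambda(R_q)$.
\end{proof}

We extend this to arbitrary boxes.

\begin{lemma}
\label{lemma:oneJ}
For every $\eta>0$ there is $K$ such that, for every $J$, every solid box $R$ contains a countable family of solid boxes $R_k$ with disjoint interiors for which
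\[ \sum_k|\pi_J(R_k)|\le\eta\diam(R)^j,\qquad \sum_k\diam(R_k)^j\le K\diam(R)^j, \]
and $\gamma_{K\Lambda}(R)\le C\sum_k\gamma_\Lambda(R_k)$ for all $\Lambda\ge1$.
The constant $C$ does not depend on $\eta$.
\end{lemma}

\begin{proof}
Write $R=Q\times V$, identify $Q$ with the unit cube, and divide it into $N^j$ equal cubes $q$.
The columns $q\times V$ are the cells of a grid.

We claim that at most $CN^{j-1}$ columns are not regular.
If $q\times V$ is not regular, then for some face $F$ of $V$ the indicator of the monovex set $Z:=\pi_J(A\cap(Q\times F))$ is nonconstant on $q$.
By Lemma~\ref{lemma:orthants}, this indicator is the minimum of the $2^j$ monotone indicators of the sets $\{y\colon O_s(y)\cap Z\ne\emptyset\}$.
Split the cubes into $3^j$ classes within which the triples have disjoint interiors, and apply Lemma~\ref{lemma:osc}.
The claim follows.

Every essential column is either not regular or a $J$-box.
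Let the family consist of the columns that are not regular, together with the boxes that Lemma~\ref{lemma:graph} provides in the columns that are $J$-boxes.
The measures of their projections add up to at most $C(1/N+1/\lambda)\diam(R)^j$.
Take $N$ and $\lambda$ large in terms of $\eta$, and apply Lemma~\ref{lemma:subadditive}.
\end{proof}

\begin{proposition}
\label{prop:boxes}
For every $\ep>0$ there is $\Lambda$, depending only on $n$ and $\ep$, such that $\gamma_\Lambda(R)\le\ep\diam(R)^j$ for every solid box $R$.
\end{proposition}

\begin{proof}
List the sets $J$ as $J_1,\ldots,J_m$, and let $\eta>0$.
Start with the family $\{R\}$.
In round $i$, replace every box of the current family by the boxes that Lemma~\ref{lemma:oneJ} provides for $J_i$ and $\eta_i:=\eta/(K_1\cdots K_{i-1})$.
Here $K_i\ge1$ is the constant of that lemma in round $i$.
After round $i$, the measures of the $J_i$-projections of the boxes add up to at most $\eta\diam(R)^j$.

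Let $\{R_k\}$ be the final family, and put $K:=K_1\cdots K_m$.
Then
\[ \gamma_{K\Lambda}(R)\le C\sum_k\gamma_\Lambda(R_k),\qquad\sum_k\diam(R_k)^j\le K\diam(R)^j, \]
where $C$ does not depend on $\eta$, because $m=\binom nj$.
By (\ref{equ:disjoint}), for each $i$ the sets $Y_{J_i}(R_k)$ are disjoint.
Each of them lies in the $J_i$-projection of a box of round $i$.
Therefore $\sum_k|Y_{J_i}(R_k)|\le\eta\diam(R)^j$ for every $i$.

Now apply Lemma~\ref{lemma:pinned} to each $R_k$, with $N\ge K/\eta$.
For $\Lambda$ large in terms of $\eta$ we get $\gamma_{K\Lambda}(R)\le C\eta\diam(R)^j$.
\end{proof}

We pass from boxes to arbitrary spheres.

\begin{proposition}
\label{prop:cheap}
There is $C_1\ge1$, depending only on $n$, such that the following hold for every sphere $f$ of size at most $1$.
\begin{enumerate}
\item[(a)] For every $M\ge1$, the sphere $f$ has a $K$-filling with at most $C_1M^j$ holes, whose radii are at least $1/K$ and whose spheres have size at most $1/M$.
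Here $K$ depends only on $n$ and $M$.
\item[(b)] For every $\ep>0$ we have $c_K(f)\le\ep$, where $K$ depends only on $n$ and $\ep$.
\end{enumerate}
\end{proposition}

\begin{proof}
Regard $f$ as a map on the boundary of the unit cube $Q$, and let $0<\delta\le1/2$.
Let $X$ be the barycentric subdivision of the finite Whitney complex of $d:=d_\infty(\cdot,\partial Q)+\delta$.
For each vertex $x$ choose a nearest point $x^*\in\partial Q$.
Use the grid formed by the hyperplanes $\{x_a\in\delta\dZ\}$ in a large box.
Let $\kappa(\sigma)$ be the smallest grid box that contains $f(x^*)$ for all vertices $x$ of $\sigma$.

If $\sigma$ lies in a Whitney cube of side $\ell$, then $\ell\ge\delta/10$ and $\diam\kappa(\sigma)\le C\ell$.
By Lemma~\ref{lemma:count}, $\kappa(\sigma)$ contains at most $C(\ell/\delta)^j$ essential cells.
Choose a $\Lambda$-frame of each essential cell, and apply Lemma~\ref{lemma:realize} and (G).
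Since the numbers $\ell^j$ add up to $1$, we obtain a filling on $Q$ of some map $w:\partial Q\to A$.
It has at most $C\delta^{-j}$ holes, and their spheres are spheres of the chosen frames.

A simplex $\sigma\subset\partial Q$ has diameter at most $C\delta$, so $\kappa(\sigma)$ meets at most $C$ walls.
When $\sigma$ is parametrized by a unit simplex, $w$ is therefore $C\Lambda\delta$-Lipschitz on it, $f$ is $C\delta$-Lipschitz on it, and the two maps differ by at most $C\delta$ at its vertices.
Surround $Q$ by a concentric cube, and divide the shell radially into prisms $\sigma\times[0,1]$.
Put $w$ on the inner boundary and $f$ on the outer one, and extend over the prisms of dimension less than $j$ by (E1).
There remain at most $C\delta^{1-j}$ prisms of dimension $j$, with spheres of size at most $C\Lambda\delta$.
Give them trivial fillings.

Altogether we have a $K\Lambda$-filling of $f$ whose holes have radius at least $1/K$, where $K$ depends only on $n$ and $\delta$.
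For (a), take $\Lambda=\Lambda_0$ and $\delta=1/(CM)$ with $C$ large.
For (b), let $\eta>0$, and take $\Lambda$ from Proposition~\ref{prop:boxes} with $\eta$ in place of $\ep$.
Use nearly optimal frames, and insert nearly optimal fillings of their spheres.
The cost becomes at most $C\eta+C\Lambda^j\delta$.
Choose first $\eta$ and then $\delta$ small.
\end{proof}

\subsection{Enlarging the Holes}
\label{section:enlarge}

Proposition~\ref{prop:cheap}(b) cannot be iterated as it stands.
The holes may be tiny compared with their spheres, so the Lipschitz constant would grow in every round.
The following result removes this obstacle.

\begin{proposition}
\label{prop:room}
There is $K_0$, depending only on $n$, such that every sphere of size at most $1$ has a $K_0$-filling in which the sphere of each hole has size at most half the radius of the hole.
\end{proposition}

Proposition~\ref{prop:room} implies Proposition~\ref{prop:spheres}, and so completes the induction and the proof of Theorem~\ref{theorem:main}.
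Indeed, by scaling $A$, a sphere of size at most $s$ has a $K_0s$-filling in which a hole of radius $r$ has a sphere of size at most $sr/2$.
Let $f$ have size at most $1$, and let $u_1$ be such a filling of $f$.
Obtain $u_{i+1}$ from $u_i$ by inserting such a filling in every hole.
By induction, a hole of $u_i$ of radius $r$ has a sphere of size at most $2^{-i}r$.
So $u_{i+1}$ is $2^{-i}K_0$-Lipschitz on each hole of $u_i$.
By (F2), all the maps $u_i$ are $K_0$-Lipschitz, and the image of $u_{i+1}$ lies within $2^{-i}K_0$ of $A$.
A subsequence converges uniformly to a $K_0$-Lipschitz extension $D\to A$ of $f$.

\bigskip

\begin{proof}[Proof of Proposition \ref{prop:room}]

\step{1} The initial filling.

Let $f$ have size at most $1$.
By Proposition~\ref{prop:cheap}(b) there is $\Lambda\ge1$, depending only on $n$, such that $f$ has a $\Lambda$-filling $u$ of cost at most $1/(24^jC_1)$.
Denote its holes by $B(x_k,r_k)$, their spheres by $f_k$, and the sizes of these spheres by $s_k$.
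Holes with $s_k=0$ can be filled by constants.
So we may assume that all $s_k$ are positive and that there is at least one hole.
Since $s_k\le\Lambda r_k$, after shrinking the holes we may also assume that $s_k=\Lambda r_k$.
Extend $u$ to $\dR^j$ by $u(z):=f(z/|z|)$ outside $D$.
Put $M:=48\Lambda$ and $m:=\lfloor C_1M^j\rfloor$.

\step{2} A Lipschitz map that collapses a large convex set to each $x_k$.

Let $\mu$ be the measure of total mass $|D|$ whose mass at $x_k$ is proportional to $s_k^j$.
This mass is at least $24^jC_1|D|s_k^j$.
Brenier's theorem states that an absolutely continuous measure with compact support is pushed forward to any compactly supported measure of the same mass by the gradient of a convex function.
Let $\chi$ be such a function on the interior of $D$, for Lebesgue measure and $\mu$.
Define
\[ \psi(x):=\sup_{|y|<1}\bigl(x\cdot y-\chi(y)\bigr). \]
The function $\psi$ is finite, convex, and $1$-Lipschitz on $\dR^j$.
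Its subdifferential $\partial\psi(x_k)$ contains every $y$ with $\nabla\chi(y)=x_k$.
So the compact convex set $Z_k:=x_k+\partial\psi(x_k)$ satisfies
\begin{equation}
\label{equ:volume}
|Z_k|\ge24^jC_1|D|s_k^j=C_1M^j|D|(r_k/2)^j\ge m\,|B(0,r_k/2)|.
\end{equation}
Let $\Phi(z)$ be the minimizer of $x\mapsto\psi(x)+|x-z|^2/2$.
It is characterized by $z-\Phi(z)\in\partial\psi(\Phi(z))$.
Hence $|\Phi(z)-z|\le1$, and $\Phi=x_k$ on $Z_k$.
Monotonicity of $\partial\psi$ gives
\begin{equation}
\label{equ:monotone}
(\Phi(z)-\Phi(z'))\cdot(z-z')\ge|\Phi(z)-\Phi(z')|^2 .
\end{equation}
In particular, $\Phi$ is $1$-Lipschitz.
The map $u\circ\Phi$ takes values in $A$ outside the disjoint open sets $U_k:=\Phi^{-1}(B(x_k,r_k))$.
We now redefine it on each $U_k$.

\step{3} Replacing $U_k$ by a convex body.

Fix $k$, and choose $z_1,\ldots,z_m\in Z_k$ successively, starting from an arbitrary $z_1$.
By (\ref{equ:volume}), fewer than $m$ balls $B(z_i,r_k/2)$ cannot cover $Z_k$.
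Since $Z_k$ is connected, we can take the next point on the boundary of the union of the previous balls.
The points are thus at least $r_k/2$ apart, and they lie within $(m-1)r_k/2$ of $z_1$.

Let $P$ be the nearest point projection onto their convex hull, which is a subset of $Z_k$.
Put $\Omega:=\{z\colon|z-P(z)|\le r_k/2\}$.
This is a convex body with $B(z_1,r_k/2)\subseteq\Omega\subseteq B(z_1,mr_k)$.
On the closure of $U_k$ define
\begin{gather*}
\xi(z):=\frac{\Phi(z)-x_k}{r_k},\qquad
\nu(z):=\frac{z-P(z)}{\max\{|z-P(z)|,\,r_k/2\}},\\
\alpha:=\max\{0,2|\xi|-1\},\qquad\omega:=\alpha\xi+(1-\alpha)\nu .
\end{gather*}
These functions are bounded by $1$ and $(C/r_k)$-Lipschitz.
On $\Omega$ we have $|\xi|\le1/2$, so $\Omega\subset U_k$ and $\omega=\nu$ on $\Omega$.
On $\partial U_k$ we have $|\xi|=1$, so $\omega=\xi$ there.
Applying (\ref{equ:monotone}) with $z'=P(z)$ gives $\xi\cdot\nu\ge0$.
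Outside the interior of $\Omega$ we have $|\nu|=1$, and therefore
\[ |\omega|^2\ge\alpha^2|\xi|^2+(1-\alpha)^2\ge\alpha^2/4+(1-\alpha)^2\ge1/5 . \]
So $u':=f_k(\omega/|\omega|)$ is well defined on the closure of $U_k$ minus the interior of $\Omega$.
It is $C\Lambda$-Lipschitz and takes values in $A$.
It equals $u\circ\Phi$ on $\partial U_k$ and $f_k\circ\nu$ on $\partial\Omega$.

\step{4} Filling the convex body.

On $\partial\Omega$ the map $\nu$ is the outer unit normal, which has degree one.
By Lemma~\ref{lemma:soft}(a), $f_k\circ\nu$ has a filling on $\Omega$ with a single hole, of radius $r_k/4$, whose sphere is $f_k$.
Insert in this hole the filling of $f_k$ given by Proposition~\ref{prop:cheap}(a), after scaling.
We obtain at most $m$ holes, whose spheres have size at most $s_k/M=r_k/48$.
By Lemma~\ref{lemma:soft}(b), we can move these holes to balls of the form $B(z_i,r_k/8)$.
Since $M$, $m$, and $s_k/r_k=\Lambda$ depend only on $n$, the resulting filling is $C$-Lipschitz.

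Use this filling to define $u'$ on $\Omega$.
A segment from a point of $\Omega$ to a point outside it crosses $\partial\Omega$, so $u'$ is $C$-Lipschitz on the closure of $U_k$.

\step{5} The boundary values.

Do this for every $k$, and put $u':=u\circ\Phi$ outside the sets $U_k$.
By (F2), $u'$ is $C$-Lipschitz.
All the sets $U_k$ lie in $B(0,2)$.
For $2\le|z|\le3$, redefine
\[ u'(z):=u\bigl(\Phi(z)+(|z|-2)(z-\Phi(z))\bigr). \]
The argument of $u$ lies within distance $1$ of $z$, so it has norm at least $1$ and the value lies in $A$.
For $|z|=3$ we get $u'(z)=f(z/3)$.
Thus $z\mapsto u'(3z)$ is a $C$-filling of $f$.
The holes that come from $U_k$ have radius $r_k/24$ and spheres of size at most $r_k/48$, as required.
\end{proof}

\end{document}
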